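\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\evensidemargin\oddsidemargin
\numberwithin{equation}{section}

\newtheorem*{THE}{Theorem}
\newtheorem*{COR}{Corollary}

\def\a{\alpha}
\def\om{\omega}
\def\Ga{\Gamma}
\def\Ar{{\mathcal A}}
\def\B{{\bf B}}
\def\Z{{\bf Z}}
\def\Un{{\bf 1}}
\def\esp{{\mathbb E}}
\def\pb{{\mathbb P}}
\def\elaw{\stackrel{d}{=}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The stopped area of a stable process]{An elementary proof of the Letemplier--Simon identity for the stopped area of a stable process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the identity of Letemplier and Simon, which expresses the area of a spectrally positive stable process stopped at zero through a Beta and a positive stable random variable. We integrate an exponential martingale identity along one complex half-line and take imaginary parts. This yields the Laplace transform of the area, and then its fractional moments. The only tools are optional stopping, Fubini's theorem and the classical formul\ae\ for the Gamma function.
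\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $\{L_t,\, t\ge 0\}$ be a spectrally positive stable L\'evy process of index $\a\in(1,2]$, with $L_0=1$ and
\begin{equation}
\label{Norm}
\esp[e^{-z(L_t-1)}]\;=\;e^{tz^\a},\qquad t,z\ge 0.
\end{equation}
Set $T=\inf\{t>0,\ L_t=0\}$ and consider the stopped area
$$\Ar_\a\;=\;\int_0^T L_t\,dt.$$
In the Brownian case $\a=2$, Lefebvre \cite{Le} wrote the Laplace transform of $(T,\Ar_2)$ as a quotient of two Airy functions, and deduced that $\Ar_2$ has an inverse Gamma law. The law of $\Ar_\a$ for $\a<2$ was found by Letemplier and Simon \cite{LS1}, and the purpose of this note is to derive it directly from (\ref{Norm}). Denote by $\B_{a,b}$ a Beta random variable, whose density on $(0,1)$ is proportional to $x^{a-1}(1-x)^{b-1}$, and by $\Z_a$ a positive stable random variable such that $\esp[e^{-\lambda\Z_a}]=e^{-\lambda^a}$ for $\lambda\ge0$.

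\begin{THE}[Letemplier--Simon]
For every $\a\in(1,2]$,
\begin{equation}
\label{Main}
\Ar_\a\;\elaw\;\left(\frac{\a+1}{4}\right)\times\,\Z_{\frac{2}{\a+1}}^{\,2}\,\times\,\B_{\frac12,\frac{\a-1}{2(\a+1)}}^{-1},
\end{equation}
where the factors on the right are independent.
\end{THE}

We know of two earlier routes to this result. The one in \cite{LS1} lets $L$ run until its integral returns to zero, and obtains the moments of $\Ar_\a$ as the quotient of two Mellin transforms for the position of $L$ at that time. These transforms come from a main result of Profeta and Simon - see Theorem B in \cite{PS}. The other one, followed in Section 2.3 of \cite{LS2} for more general functionals, turns $\Ar_\a$ into the perpetuity of a L\'evy process and leads to a recursion for its negative moments, against which (\ref{Main}) can be checked. It rests on Lamperti's representation \cite{La}, on Caballero and Chaumont's identification of the underlying L\'evy process \cite{CC}, on the evaluation of its Laplace exponent, and on Bertoin and Yor's theorem on the moments of perpetuities \cite{BY}.

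The proof below needs none of these results. It goes back to the Feynman--Kac method of the Brownian case, which was set aside in \cite{LS1,LS2} because the generator of $L$ is non-local. Here and throughout, we write
$$p\;=\;\a+1,\qquad \om\;=\;e^{{\rm i}\pi/p},\qquad F(x)\;=\;\Im\int_0^\infty \om\,e^{-\om xr-r^p/p}\,dr\quad (x\ge0).$$
We will show that
\begin{equation}
\label{Lap}
\esp[e^{-x^p\Ar_\a}]\;=\;\frac{F(x)}{F(0)},\qquad x>0,
\end{equation}
and the Theorem will follow by integrating against a power of $x$. The point is that when the exponential martingales of $L$ are superposed along the half-line $\om\,(0,\infty)$, the resulting drift term is real. The same computation gives the joint law of $T$ and $\Ar_\a$.

\begin{COR}[Profeta]
For every $x>0$ and $b\ge 0$,
$$\esp[e^{-x^p(\Ar_\a+bT)}]\;=\;\frac{F(x+bx)}{F(bx)}\cdot$$
\end{COR}

This formula, and (\ref{Lap}) with it, is due to Profeta - see Section 2.2 in \cite{P}, where $F/\pi$ is the M-Wright function denoted by $\Phi_\a$. It is deduced there from the moments computed in \cite{LS1}, by Mellin inversion. Our contribution is the direct proof of (\ref{Lap}), which allows the deduction to be reversed. Its two ingredients are classical. The first is an integration by parts in Wald's martingale, as in Kella and Whitt \cite{KW}. The second is Laplace's method for solving Airy's equation by an integral of exponentials. That M-Wright functions satisfy fractional equations of Airy type was observed by Mainardi and Tomirotti \cite{MT}.

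\section{Proofs}

\subsection{Proof of the Theorem}
Complex powers are principal ones. Notice that $\om^{\a+1}=-1$, and that $\Re\om>0$ because $p>2$. Set $A_t=\int_0^tL_u\,du$ and $\tau=T\wedge n$, where $n$ is a positive integer. Having no negative jumps, $L$ is non-negative on $[0,\tau]$.

\medskip

\noindent
{\em Step 1: a martingale identity.} By analytic continuation (\ref{Norm}) holds for $\Re z>0$, so that $M_t=e^{-zL_t-tz^\a}$ is a martingale for every such $z$. If $z$ is real, optional stopping gives $e^{-z}=\esp[M_\tau]\le\esp[e^{-\tau z^\a}]$. Letting $n\to\infty$ and then $z\to0$, we get $\pb[T<\infty]=1$. In particular, $0<\Ar_\a<\infty$ a.s.

We claim that for $\Re z>0$ and $q>0$,
\begin{equation}
\label{Mart}
\esp[e^{-zL_\tau-qA_\tau}]\,-\,e^{-z}\;=\;\esp\left[\int_0^\tau (z^\a-qL_t)\,e^{-zL_t-qA_t}\,dt\right].
\end{equation}
Indeed, put $V_t=e^{tz^\a-qA_t}$, so that $V_t'=(z^\a-qL_t)V_t$ almost everywhere. The left-hand side of (\ref{Mart}) is
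$$\esp[M_\tau(V_\tau-1)]\;=\;\int_0^n\esp[M_\tau V'_t\,\Un_{\{t<\tau\}}]\,dt\;=\;\int_0^n\esp[M_t V'_t\,\Un_{\{t<\tau\}}]\,dt$$
by optional stopping, and this is the right-hand side. Fubini's theorem applies because $M_t$ and $e^{tz^\a}$ are bounded by a constant for $t\le\tau$, and
\begin{equation}
\label{Bound}
\int_0^\tau \vert z^\a-qL_t\vert\,e^{-qA_t}\,dt\;\le\; n\vert z\vert^\a+1.
\end{equation}

\medskip

\noindent
{\em Step 2: the Laplace transform.} Fix $x>0$, and take $q=x^p$ and $z=\om xr$ with $r>0$. Since $\om^{\a+1}=-1$, for every $y\ge0$ we have
\begin{equation}
\label{Key}
\int_0^\infty \om\,(z^\a-qy)\,e^{-zy-r^p/p}\,dr\;=\;x^\a\int_0^\infty\frac{\partial}{\partial r}\left(e^{-\om xry-r^p/p}\right)dr\;=\;-x^\a.
\end{equation}
Multiply (\ref{Mart}) by $\om\,e^{-r^p/p}$ and integrate over $r>0$. The integrations can be exchanged by (\ref{Bound}) and $\vert e^{-zL_t}\vert\le1$. By (\ref{Key}), the right-hand side becomes $-x^\a\,\esp[\int_0^\tau e^{-qA_t}dt]$, which is real. Taking imaginary parts, we obtain
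$$\esp[e^{-x^pA_\tau}F(xL_\tau)]\;=\;F(x).$$
The function $F$ is bounded on $[0,\infty)$, and a.s. $(A_\tau,L_\tau)=(\Ar_\a,0)$ for $n$ large enough. Hence $F(0)\,\esp[e^{-x^p\Ar_\a}]=F(x)$ by dominated convergence. This is (\ref{Lap}), since $F(0)=\sin(\pi/p)\int_0^\infty e^{-r^p/p}dr>0$.

\medskip

\noindent
{\em Step 3: the fractional moments.} For $0\le s<1/p$, the change of variable $v=r^p/p$ and Euler's reflection formula give
\begin{align*}
J(s)\;:=\;\Im(\om^{1-ps})\int_0^\infty r^{-ps}e^{-r^p/p}\,dr
\;&=\;\sin\!\big(\pi(\tfrac1p-s)\big)\,\Ga(\tfrac1p-s)\,p^{-s-\a/p}\\
&=\;\frac{\pi\,p^{-s-\a/p}}{\Ga(\frac{\a}{p}+s)}\cdot
\end{align*}
Observe that $J(0)=F(0)$. Now let $0<s<1/p$. Integrate (\ref{Lap}) against $x^{ps-1}dx$, using $\int_0^\infty x^{ps-1}e^{-\om xr}dx=\Ga(ps)(\om r)^{-ps}$. The double integral on the right converges absolutely because $\Re\om>0$ and $0<ps<1$, and we find
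$$\frac{\Ga(s)}{p}\,\esp[\Ar_\a^{-s}]\;=\;\Ga(ps)\,\frac{J(s)}{J(0)}\cdot$$
By the duplication formula $\Ga(\frac12)\Ga(1+2s)=4^s\,\Ga(\frac12+s)\Ga(1+s)$, this reads
\begin{align*}
\esp[\Ar_\a^{-s}]\;&=\;p^{-s}\,\frac{\Ga(1+ps)\,\Ga(\frac{\a}{p})}{\Ga(1+s)\,\Ga(\frac{\a}{p}+s)}\\
&=\;\left(\frac p4\right)^{-s}\times\,\frac{\Ga(1+ps)}{\Ga(1+2s)}\,\times\,\frac{\Ga(\frac12+s)\,\Ga(\frac{\a}{p})}{\Ga(\frac12)\,\Ga(\frac{\a}{p}+s)}\cdot
\end{align*}
The last factor is the moment of order $s$ of $\B_{\frac12,\frac{\a-1}{2p}}$, since $\frac12+\frac{\a-1}{2p}=\frac{\a}{p}$. The middle one is
$$\frac{1}{\Ga(2s)}\int_0^\infty\lambda^{2s-1}e^{-\lambda^{2/p}}\,d\lambda\;=\;\esp[\Z_{2/p}^{-2s}].$$
The Mellin transforms of the two sides of (\ref{Main}) are therefore finite and equal on an open interval, so that the two laws coincide. \qed

\subsection{Proof of the Corollary}
Keep the same $T$ and $\tau$, and replace $L_t$ by $L_t+b$ and $A_t$ by $A_t+bt$. The proof of (\ref{Mart}) is unchanged, except that $e^{-z}$ becomes $e^{-z(1+b)}$. Step 2 then gives
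$$F(bx)\,\esp[e^{-x^p(\Ar_\a+bT)}]\;=\;F(x+bx),$$
and $F$ is positive on $[0,\infty)$ by (\ref{Lap}). \qed

\section{Final remarks}

\subsection{On the choice of $F$}
The following explains where $F$ comes from, and is not used above. The generator $\mathcal L$ of $L$ multiplies $e^{-zy}$ by $z^\a$, while multiplication by $y$ acts on $e^{-zy}$ as $-\partial/\partial z$. If one seeks a solution to the Feynman--Kac equation $\mathcal LH=yH$ in the form $H(y)=\int e^{-zy}w(z)\,dz$, the non-local equation thus turns into $w'=z^\a w$, whence $w(z)=e^{z^p/p}$. The half-line $\om\,(0,\infty)$ is a direction of fastest decay for $w$, and it lies in the half-plane where (\ref{Norm}) holds. Its endpoint leaves the boundary term seen in (\ref{Key}), so that $\mathcal LH=yH-1$. This term disappears from $F=\Im H$. For $\a=2$, one has $F=\pi\,{\rm Ai}$.

\subsection{Other powers and negative jumps}
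The exact derivative in (\ref{Key}) comes from the linearity of the area in $L$, and the absence of negative jumps is needed both for (\ref{Norm}) and for the non-negativity of $L$ up to time $T$. For the integrals of other powers of $L$, and for stable processes with negative jumps, we refer to the infinite Beta products obtained in \cite{LS2}.

\begin{thebibliography}{10}

\bibitem{BY}
J.~Bertoin and M.~Yor. On the entire moments of self-similar Markov processes and exponential functionals of L\'evy processes. {\em Ann. Fac. Sci. Toulouse Math.} {\bf 11}, 33--45, 2002.

\bibitem{CC}
M.~E.~Caballero and L.~Chaumont. Conditioned stable L\'evy processes and the Lamperti representation. {\em J. Appl. Probab.} {\bf 43}, 967--983, 2006.

\bibitem{KW}
O.~Kella and W.~Whitt. Useful martingales for stochastic storage processes with L\'evy input. {\em J. Appl. Probab.} {\bf 29}, 396--403, 1992.

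\bibitem{La}
J.~Lamperti. Semi-stable Markov processes. I. {\em Z. Wahrsch. Verw. Gebiete} {\bf 22}, 205--225, 1972.

\bibitem{Le}
M.~Lefebvre. First-passage densities of a two-dimensional process. {\em SIAM J. Appl. Math.} {\bf 49}, 1514--1523, 1989.

\bibitem{LS1}
J.~Letemplier and T.~Simon. The area of a spectrally positive stable process stopped at zero. {\em Probab. Math. Statist.} {\bf 38} (1), 2018. Quoted from arXiv:1410.0036.

\bibitem{LS2}
J.~Letemplier and T.~Simon. On the law of homogeneous stable functionals. {\em ESAIM Probab. Stat.} {\bf 23}, 82--111, 2019. Quoted from arXiv:1510.07441.

\bibitem{MT}
F.~Mainardi and M.~Tomirotti. On a special function arising in the time fractional diffusion-wave equation. In: {\em Transform Methods and Special Functions, Sofia 1994}, 171--183, 1995.

\bibitem{P}
C.~Profeta. The area under a spectrally positive stable excursion and other related processes. {\em Electron. J. Probab.} {\bf 26}, 1--21, 2021. Quoted from arXiv:2009.01504.

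\bibitem{PS}
C.~Profeta and T.~Simon. Persistence of integrated stable processes. {\em Probab. Theory Related Fields} {\bf 162}, 463--485, 2015.

\end{thebibliography}

\end{document}
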